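\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title{Finiteness and comparison for non-commutative schemes by Azumaya strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
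\maketitle

\begin{abstract}
We give a short proof of Kato's finiteness theorem for the \'etale cohomology of non-commutative schemes which are finite over their centers, for sheaves of abelian groups, of sets and of groups. The point is that a higher direct image from an Azumaya stratum is a quotient of the pullback of a higher direct image between commutative schemes. The same method proves Kato's comparison theorem with Betti cohomology.
\end{abstract}

\section*{Contents}

\noindent \S\ref{s0}. Introduction

\noindent \S\ref{s1}. Basics of non-commutative schemes

\noindent \S\ref{s2}. \'Etale morphisms

\noindent \S\ref{s3}. \'Etale cohomology

\noindent \S\ref{s4}. Betti cohomology

\setcounter{section}{-1}
\section{Introduction}\label{s0}

\begin{para}
Let $A$ be a ring which is a finite module over its center $R$. The map $\pi:\Spec(A)\to\Spec(R)$ between the spaces of prime ideals has finite fibers, but it does not behave like a finite morphism of schemes. Two closed points can have a common generization even when $R$ is a henselian local ring. So the cohomology of $\Spec(A)$ is not simply that of a finite covering of $\Spec(R)$.

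Starting from the work of Procesi \cite{Pr}, Kato \cite{K} defined non-commutative schemes and their \'etale sites. His condition ({\bf F}) (resp.\ ({\bf F}$_\C$)) asks that a non-commutative scheme be locally an open subspace of such a $\Spec(A)$, with $R$ excellent (resp.\ finitely generated over $\C$).
\end{para}

\begin{para}
We give new proofs of the following two theorems of his (\cite{K} 5.21 and 6.11).

\medskip
(1) The finiteness theorem.

{\bf Theorem} (Theorem \ref{fin}). Suppose that $f:X\to Y$ is locally of finite presentation and that $X$, $Y$ are quasi-compact and satisfy ({\bf F}). Then $f_*$ preserves constructibility of sheaves of sets. For sheaves whose stalks have orders invertible on $Y$, $R^1f_*$ preserves constructibility of sheaves of groups, and $Rf_*$ sends constructible abelian sheaves to bounded constructible complexes.

\medskip
(2) The comparison theorem.

{\bf Theorem} (Theorem \ref{comp}). Over $\C$, under ({\bf F}$_\C$), these direct images agree with the direct images for the classical topology.
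\end{para}

\begin{para}
The idea is as follows. Suppose first that the source of $h:V\to\Spec(A)$ is the spectrum of an Azumaya algebra on a scheme $T$, and let $q:T\to\Spec(R)$ be the morphism of centers. The \'etale topology of $\Spec(A)$ is generated by the loci $D(e)$ where an idempotent $e$, defined \'etale locally over $R$, does not vanish. On $V$, such a locus is open and closed, so cohomology classes extend from it trivially. Hence
$$\pi^{-1}R^mq_*\cG\to R^mh_*\cG \quad\text{is surjective.}$$
A quotient of a constructible sheaf is constructible, and this proves (1) for $h$. For a general $X$, we take for $V$ the disjoint union of the strata of one stratification of $X$. The rest is formal.
\end{para}

\begin{para}
The only earlier proofs we know are those of \cite{K}. The reduction to Azumaya algebras and the use of idempotents and their ranks come from there. Kato proves that the above map is bijective for a dominant morphism between spectra of prime rings when $R$ is regular (\cite{K} 5.22--5.24). He reduces to that situation by Noetherian induction and by gluing along closed and open coverings, for each kind of coefficients. Surjectivity needs no hypothesis on $A$ or on the image of $h$, so these reductions disappear. For sheaves of sets and of groups no induction on supports is left.

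The foundations become lighter too. We do not use the approximation theorem of Artin and Popescu (\cite{K} 4.8), the non-commutative versions of Chevalley's theorem and of the openness of flat maps (4.14--4.16), limit theorems for non-commutative topoi (5.8--5.11), or the twisting of sheaves of groups (6.14--6.15).

Embedding a sheaf in a direct image from strata is a standard device (compare \cite{SGA4} IX 2.14). Our treatment of torsors is a form of the reduction of structure group (\cite{Gi} III 3.2; compare \cite{ILO} XXI 3.1.1).
\end{para}

\begin{para}\label{input}
Theorems \ref{fin} and \ref{comp} contain the following commutative theorems, which we use, as \cite{K} does.

\medskip
(G) (Gabber, \cite{ILO} XIII \S1, XXI \S1.) The statements of \ref{fin} hold for a morphism of finite type between excellent Noetherian schemes.

(A) (Artin, \cite{SGA4} XVI 4.1.) The statement of \ref{comp} holds for a morphism between schemes of finite type over $\C$.
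\medskip

From \cite{K} we take only the definitions and the formal constructions needed to state the theorems. They are recalled in \ref{d1}--\ref{d4} and \ref{cl}.
\end{para}

Ideals are two-sided, and $Z(A)$ denotes the center of $A$.

\section{Basics of non-commutative schemes}\label{s1}

\begin{para}\label{d1}
A ring $B$ with a homomorphism $A\to B$ is an {\it $A$-algebra} if it is spanned over $A$ by elements commuting with $A$. It is {\it relatively commutative} (r.c.) if it is spanned by central elements. For an $A$-algebra $B$, $Z(A)$ maps into $Z(B)$, and prime ideals of $B$ pull back to prime ideals of $A$. It is {\it of finite presentation} if it is the quotient of some $A\langle T_1,\dots,T_n\rangle$ by a finitely generated ideal, where the $T_i$ commute with $A$. The tensor product of two $A$-algebras is an $A$-algebra, in which the two centralizers of $A$ commute.
\end{para}

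\begin{para}\label{d2}
Let $A$ be finitely generated as an algebra over $R=Z(A)$. Then $Z(A\otimes_RR')=R'$ for every flat commutative $R$-algebra $R'$, because the center is the common kernel of finitely many commutator maps. The open sets of $\Spec(A)$ are the sets $D(I)=\{\fp\mid I\not\subset\fp\}$. Its structure sheaf is the inverse image of the sheaf defined by $A$ on $\Spec(R)$. Thus the stalk at a point $x=\fp$ over $s\in\Spec(R)$ is $A_s$, and it carries the marked prime $\fp(x)=\fp A_s$.

A {\it non-commutative scheme} is a ringed space with a marked prime in each stalk which is locally an open subspace of such a $\Spec(A)$. For a morphism, the maps of stalks must be algebra structures which pull back marked primes to marked primes. Put $\kappa(x)=\cO_{X,x}/\fp(x)$.
\end{para}

\begin{para}\label{d3}
A morphism $X\to Y$ is {\it locally of finite presentation} (l.f.p.) if, over each open set of $Y$ embedded in a $\Spec(A)$, $X$ is locally open in $\Spec(B)$ for an $A$-algebra $B$ of finite presentation. An {\it l.f.p.\ immersion} is a closed immersion locally defined by a finitely generated ideal, followed by an open immersion. A morphism is r.c.\ (resp.\ flat) if its maps of stalks are r.c.\ (resp.\ flat on both sides).

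If $U\to X$ is l.f.p.\ and r.c., the fiber product $U\times_XX'$ exists for every $X'\to X$. It is glued from spectra of tensor products. Its points over a pair $(u,x')$ with common image $x$ are the primes of $\kappa(u)\otimes_{\kappa(x)}\kappa(x')$ which pull back to zero in both factors.

A morphism is {\it \'etale} if it is l.f.p., r.c.\ and flat, and its diagonal is an open immersion. These classes of morphisms are stable under composition and base change. The site $X_{et}$ consists of the \'etale $U\to X$, and its coverings are the universally surjective families. It has finite limits, its morphisms are \'etale, and base change makes its topos functorial in $X$.
\end{para}

\begin{para}\label{d4}
We call $A$ an {\it ({\bf F})-ring} if $Z(A)$ is excellent and $A$ is a finite $Z(A)$-module. Every module-finite algebra over an excellent ring is an ({\bf F})-ring. A {\it chart} of $X$ is an open subspace $W$ with an open immersion $W\subset\Spec(A)$, where $A$ is an ({\bf F})-ring. The condition ({\bf F}) says that $X$ is covered by charts. In this case $X$ is a locally Noetherian space. Each $\kappa(x)$ is a prime algebra of finite dimension over a field, and hence is simple.

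A sheaf on $X_{et}$ is {\it constructible} if $X$ locally has a finite partition by l.f.p.\ immersions, on each member of which the sheaf is locally constant and finite. Inverse images preserve this property.
\end{para}

We need three elementary lemmas. The first is the argument of Artin and Tate \cite{AT}, and the second uses a familiar argument which also appears in \cite{K} 4.4.

\begin{lem}\label{ft}
Let $A$ be an ({\bf F})-ring with center $R$ and let $X\to\Spec(A)$ be l.f.p. Assume that $X$ satisfies ({\bf F}) or that the morphism is r.c. Then $X$ is locally open in $\Spec(B)$, where $B$ is an $A$-algebra, finite over $C=Z(B)$, and $C$ is a finitely generated $R$-algebra. In the r.c.\ case we can have $B=AC$.
\end{lem}

\begin{proof}
Let $x\in X\subset\Spec(B)$ with $B$ of finite presentation, and let $t\in\Spec(Z(B))$ be the image of $x$. Under either assumption, $B_t=\cO_{X,x}$ is a finite module over its center $Z(B)_t$. Choose $b_1=1,\dots,b_n\in B$ which generate this module and which generate $B$ as an $R$-algebra. For some $c\in Z(B)\smallsetminus t$, we have $b_ib_j=\sum_kc_{ijk}b_k$ in $B[1/c]$ with $c_{ijk}$ central. Then $B[1/c]$, and hence its center, is finite over the Noetherian ring $R[1/c,c_{ijk}]$. Replace $B$ by $B[1/c]$. In the r.c.\ case $(B/AC)_t=0$, and we invert one more element.
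\end{proof}

\begin{lem}\label{surj}
Let $X$ satisfy ({\bf F}), let $U\to X$ be \'etale, and let $X'\to X$ be any morphism. If $u\in U$ and $x'\in X'$ have the same image $x$, some point of $U\times_XX'$ lies over both. Hence the coverings in $X_{et}$ are just the surjective families.
\end{lem}

\begin{proof}
By \ref{ft}, $U$ satisfies ({\bf F}). Let $K\subset L$ be the centers of $\kappa(x)\subset\kappa(u)$. The simple ring $\kappa(x)\otimes_KL$ maps onto $\kappa(u)$, so it is $\kappa(u)$. Hence $\kappa(u)\otimes_{\kappa(x)}\kappa(x')=L\otimes_K\kappa(x')$ contains $\kappa(x')$. Take an ideal $\fq$ of it which is maximal subject to $\fq\cap\kappa(x')=0$. Two strictly larger ideals meet the prime ring $\kappa(x')$ in ideals with non-zero product, so $\fq$ is prime. It pulls back to zero in $\kappa(u)$ because $\kappa(u)$ is simple.
\end{proof}

\begin{lem}\label{strata}
Let $X$ be quasi-compact and satisfy ({\bf F}). There are closed subsets $X=Z_1\supset\dots\supset Z_{r+1}=\emptyset$ such that each $X_i=Z_i\smallsetminus Z_{i+1}$ has the form
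$$X_i=Z_i\cap W=\Spec(A/\fp),$$
where $W\subset\Spec(A)$ is a chart and $A/\fp$ is an Azumaya algebra over its center.
\end{lem}

\begin{proof}
Given $Z_i\neq\emptyset$, choose a chart $W=D(I)$ such that $Z_i\cap W$ is irreducible. The closure of $Z_i\cap W$ in $\Spec(A)$ is $\Spec(A/\fp)$ for some $\fp\in W$. Inverting $Z(A)\smallsetminus\fp$ turns $A/\fp$ into $\kappa(\fp)$. This ring is Azumaya over its center, and $I$ generates its unit ideal. Both properties hold already after inverting one $c\in Z(A)\smallsetminus\fp$. Replace $A$ by $A[1/c]$ and $W$ by $W\cap D(c)$, and put $Z_{i+1}=Z_i\smallsetminus W$. The process stops because $X$ is Noetherian.
\end{proof}

\section{\'Etale morphisms}\label{s2}

In this section, $A$ is an ({\bf F})-ring with center $R$. We show that \'etale morphisms come from $R$, Zariski locally on the source. This takes the place of \cite{K} 5.12, from which we borrow the use of flatness on both sides.

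\begin{prop}\label{etale}
If $U\to\Spec(A)$ is \'etale, then $U$ is locally isomorphic over $\Spec(A)$ to an open subspace of $\Spec(A\otimes_RC)$, where $C$ is a commutative \'etale $R$-algebra.
\end{prop}

\begin{proof}
Let $u\in U$. By \ref{ft}, we may assume $U\subset\Spec(B)$, where $B=AC$ and $C=Z(B)$ is finitely generated over $R$. Let $t\in\Spec(C)$ and $s\in\Spec(R)$ be the images of $u$. We are free to invert elements of $C\smallsetminus t$.

Let $J$ be the kernel of the multiplication $\mu:B\otimes_AB\to B$. It is finitely generated, and the diagonal of $U$ induces isomorphisms of stalks. So $zJ=0$ for a central $z$ with $c:=\mu(z)\notin t$. Since $c\otimes1-z\in J$, we have $(c\otimes1)J\subset J^2$. Inverting $c$, we may assume $J=J^2$.

Choose a flat local homomorphism from $R_s$ to a complete Noetherian local ring $(\tilde R,\fm)$ with residue field $k(t)$ (\cite{EGA} $0_{\rm III}$ 10.3.1). A tilde will denote $\otimes_R\tilde R$. Let $\fn$ be the kernel of $\tilde C\to k(t)$, and let $\hat C$ and $\hat B=B\otimes_C\hat C$ be the $\fn$-adic completions of $\tilde C$ and $\tilde B$.

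\medskip
{\bf Claim.} The map $\tilde A\to\hat B$ is bijective.
\medskip

Put $\fb=\fn\tilde B$. Since $\tilde C=\tilde R+\fn$, we have $\tilde B=\tilde A+\fb$, say $\tilde B/\fb=\tilde A/\fa$. The surjection
$$\tilde B\otimes_{\tilde A}\tilde B\to(\tilde B/\fb)\otimes_{\tilde A}\tilde B=\tilde B/\fa\tilde B$$
sends $1\otimes x-x\otimes1$ to $x$ for $x\in\fn$, and so it maps $\tilde J$ onto $\fb/\fa\tilde B$. Thus $J=J^2$ gives $\fb=\fa\tilde B+\fb^2=\fa+\fb^2$. It follows that $\tilde A/\fm^n\tilde A\to\tilde B/\fb^n$ is surjective for all $n$. The kernels have finite length, so the limit $\tilde A\to\hat B$ is surjective.

Since $B_t$ is flat over $A$ on both sides, so is $\hat B$ over the Noetherian ring $\tilde A$. Hence $\hat B$ is projective on both sides, and the kernel of $\tilde A\to\hat B$ is $\tilde A\epsilon=\epsilon'\tilde A$ with idempotents $\epsilon,\epsilon'$. Then $\epsilon=\epsilon'\epsilon=\epsilon'$, and $\epsilon a=\epsilon a\epsilon=a\epsilon$ for all $a\in\tilde A$. So $\epsilon$ lies in the local ring $Z(\tilde A)=\tilde R$. As $\hat B\neq0$, we get $\epsilon=0$. This proves the Claim.

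Taking centers, we obtain $\tilde R\cong\hat C$. So $\tilde C$ is \'etale over $\tilde R$ at $\fn$, and by flat descent $C$ is \'etale over $R$ at $t$ (\cite{EGA} IV 17.6.3, 17.7.1). The map $A\otimes_RC\to B$ of finite $C$-modules becomes the bijection of the Claim after $\otimes_C\hat C$. Hence it is bijective near $t$.
\end{proof}

\begin{cor}\label{idem}
Every object $U$ of $\Spec(A)_{et}$ has a covering by objects of the form $D(e)\subset\Spec(A\otimes_RR')$, where $R'$ is \'etale over $R$ and $e\in A\otimes_RR'$ is an idempotent.
\end{cor}

\begin{proof}
By \ref{etale}, we may assume $U=D(I)\subset\Spec(A)$. Let $u\in U$, let $s\in\Spec(R)$ be its image, and let $H$ be the henselization of $R_s$. The ideal $I\otimes_RH$ maps onto the simple ring $\kappa(u)$. Take $a\in I\otimes_RH$ with image $1$. The finite commutative $H$-algebra $H[a]$ is a product of local rings, and $H[a]\to k(s)\subset\kappa(u)$ factors through one of them. Let $e$ be the idempotent of this factor. Then $e$ has image $1$ in $\kappa(u)$. Since $a$ is a unit in this factor, $e\in aH[a]\subset I\otimes_RH$.

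Now $e$ comes from an idempotent in $I\otimes_RR'$ for an \'etale $R$-algebra $R'\to H$. Then $D(e)$ maps into $U$, and the kernel of $A\otimes_RR'\to\kappa(u)$ is a point of $D(e)$ over $u$.
\end{proof}

\begin{para}\label{Az}
We say $V$ is {\it of Azumaya type} if it is locally the spectrum of an Azumaya algebra over an excellent ring. The ideals of an Azumaya algebra correspond bijectively to the ideals of its center (\cite{AG} \S3). Hence the space $V$ with the center of $\cO_V$ is a scheme $T$, which we call the {\it center} of $V$, and $\cO_V$ is a vector bundle on $T$ with fibers $\kappa(v)$. The l.f.p.\ immersions into $V$ correspond to the immersions into $T$. A morphism from $V$ to a scheme factors uniquely through $T$.

By \ref{etale}, every $U\in V_{et}$ is of Azumaya type, its center $T'$ is \'etale over $T$, and $U=V\times_TT'$. By \ref{surj}, taking centers is therefore an equivalence of sites $V_{et}\simeq T_{et}$. We identify the sheaves on these sites. The two notions of constructibility agree.
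\end{para}

\section{\'Etale cohomology}\label{s3}

\begin{thm}\label{fin}
Let $f:X\to Y$ be an l.f.p.\ morphism between quasi-compact non-commutative schemes satisfying ({\bf F}), and let $\cF$ be a constructible sheaf on $X_{et}$. In (1) and (3), assume that the orders of the stalks of $\cF$ are invertible on $Y$.

(1) If $\cF$ is a sheaf of abelian groups, all $R^mf_*\cF$ are constructible, and they vanish for large $m$.

(2) If $\cF$ is a sheaf of sets, $f_*\cF$ is constructible.

(3) If $\cF$ is a sheaf of groups, $R^1f_*\cF$ is constructible.
\end{thm}

The proof is given in \ref{pffin}. From now on, $m$ is arbitrary for abelian sheaves, $m=0$ for sheaves of sets, and $m=1$ for sheaves of groups.

\begin{para}\label{g}
For a quasi-compact $X$ satisfying ({\bf F}), fix strata $j_i:X_i\to X$ as in \ref{strata}, and let
$$g:X'=X_1\amalg\dots\amalg X_r\to X.$$
This morphism is l.f.p.\ and bijective, and $X'$ is of Azumaya type. By \ref{Az}, $X'_{et}$ is the \'etale site of a Noetherian scheme.
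\end{para}

\begin{lem}\label{const}
(1) The functor $g^{-1}$ is conservative. In particular, $\cF\to g_*g^{-1}\cF$ is injective for every sheaf $\cF$.

(2) $\cF$ is constructible if and only if $g^{-1}\cF$ is.

(3) Constructibility on $X$ is an \'etale local property. It passes to subsheaves, quotients, finite sums, and extensions of abelian sheaves.

(4) Let $\phi:\cE\to\cF$ be a map of sheaves of sets with $\cF$ constructible. Assume that $\cF$ is generated by sections $\sigma\in\cF(U)$ whose fibers $\phi^{-1}(\sigma)$ are constructible on $U$. Then $\cE$ is constructible.
\end{lem}

\begin{proof}
(1) The geometric points of the center of $X'$ give fiber functors on $X_{et}$. Suppose a family $(U_\lambda\to U)$ becomes surjective under all of them. Since $U\times_XX'\to U$ is surjective, the family is surjective, and so it is a covering (\ref{surj}). This is the criterion for a family of points of a site to be conservative (\cite{SGA4} IV 6.5).

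(2) If $g^{-1}\cF$ is constructible, the partitions of the $X_i$ adapted to it form a partition of $X$ adapted to $\cF$. The converse is clear.

(3), (4) By (2), we may work on a Noetherian scheme. There the constructible sheaves of sets are the Noetherian objects of the topos, and they are also the quotients of \'etale schemes of finite type (\cite{SGA4} IX 2.7, 2.9). In (4), therefore, finitely many $\sigma$ defined over quasi-compact $U$ generate $\cF$, and $\cE$ is a quotient of the sum of their fibers. This proves (4), and (3) is standard (loc.\ cit.\ \S2).
\end{proof}

\begin{para}\label{sit}
We first consider the following situation. Let $A$ be an ({\bf F})-ring with center $R$, and let $\pi:Y=\Spec(A)\to S=\Spec(R)$ be the projection. Let $V$ be quasi-compact and of Azumaya type, with center $T$, and let $h:V\to Y$ be l.f.p. Then $\pi h$ induces a morphism of schemes $q:T\to S$.

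The morphism $q$ is of finite type. Indeed, take $B$ as in \ref{ft} near $v\in V$. Since $B_t=\cO_{V,v}$ is Azumaya, $B$ is Azumaya near $t$, and so $T$ is open in $\Spec(Z(B))$ near $v$.
\end{para}

\begin{prop}\label{key}
In \ref{sit}, let $\cG$ be a sheaf on $V_{et}$ of abelian groups, or of groups, or of sets with a global section. Then the canonical map $\pi^{-1}R^mq_*\cG\to R^mh_*\cG$ is surjective.
\end{prop}

\begin{proof}
By \ref{idem}, a section of $R^mh_*\cG$ is locally given by a class
$$\alpha\in H^m(V\times_YD(e),\cG),\qquad D(e)\subset Y\times_SS',$$
where $S'$ is affine and \'etale over $S$ and $e$ is an idempotent. Put $V'=V\times_SS'$. The open subspace $V\times_YD(e)$ of $V'$ consists of the points $v$ with $e\neq0$ in $\kappa(v)$. It is the locus where the direct summand $e\cO_{V'}$ of the vector bundle $\cO_{V'}$ has positive rank, so it is also closed. Extend $\alpha$ by the trivial class, or by the given section, on the complement. We obtain an element of $H^m(V',\cG)=H^m(T\times_SS',\cG)$, and hence a section of $R^mq_*\cG$ on $S'$ which induces $\alpha$.
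\end{proof}

\begin{cor}\label{Azfin}
Theorem \ref{fin} is true if the source is of Azumaya type.
\end{cor}

\begin{proof}
The question is local on $Y$, so we may assume that $Y$ is a chart in $\Spec(A)$. In (1) and (3), the stalks have finitely many orders, and we invert these integers in $A$. We may then replace $Y$ by $\Spec(A)$. In (2), we may assume that the sheaf has a global section, because we can embed it in its disjoint union with the one-point sheaf. Now the assertions follow from (G) applied to $q$, from \ref{key}, and from \ref{const} (3).
\end{proof}

Let $D^b_c(X,\Z/n)$ be the derived category of complexes of $\Z/n$-modules on $X_{et}$ with bounded constructible cohomology. It is triangulated by \ref{const} (3).

\begin{cor}\label{gen}
In \ref{g}, let $n$ be invertible on $X$. Then the triangulated category $D^b_c(X,\Z/n)$ is generated by the objects $Rj_{i*}\cG$, where $1\leq i\leq r$ and $\cG$ is a constructible sheaf of $\Z/n$-modules on $X_i$.
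\end{cor}

\begin{proof}
These objects belong to $D^b_c(X,\Z/n)$ by \ref{Azfin}. For $k<i$ we have $j_k^{-1}Rj_{i*}=0$, because $X_k$ lies in the open set $X\smallsetminus Z_i$, which misses $X_i$.

We show that $j_i^{-1}Rj_{i*}\cG\to\cG$ is an isomorphism. We may replace $j_i$ by the closed immersion $h:V=\Spec(A/\fp)\to Y=\Spec(A)$. Then $q$ is finite. So $R^mq_*\cG=0$ for $m>0$, and $R^mh_*\cG=0$ by \ref{key}. The map $h^{-1}h_*\cG\to\cG$ is surjective, because the surjection $q^{-1}q_*\cG\to\cG$ factors through it. For the injectivity, let $U\in Y_{et}$ and let $\sigma\in\cG(V\times_YU)$ have germ zero at a geometric point. Then $\sigma$ vanishes on a Zariski neighborhood of that point. Since $V\times_YU$ is a subspace of $U$, we get $\sigma=0$ after shrinking $U$.

Now let $K\in D^b_c(X,\Z/n)$ vanish on $X_k$ for all $k<i$. The complex $Rj_{i*}j_i^{-1}K$ lies in the subcategory generated by our objects, and the cone of $K\to Rj_{i*}j_i^{-1}K$ vanishes on $X_k$ for all $k\leq i$. After $r$ such steps we reach $0$, by \ref{const} (1).
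\end{proof}

\begin{para}\label{tors}
This is a preparation for sheaves of groups. Let $\cF$ be a sheaf of groups on $X_{et}$ and let $Q$ be a $g^{-1}\cF$-torsor on $X'$. The subsheaf $\cF$ of $g_*g^{-1}\cF$ acts freely on $g_*Q$. Put
$$\cE_Q=(g_*Q)/\cF.$$
The inverse image $P_\sigma\subset g_*Q$ of a section $\sigma$ of $\cE_Q$ is an $\cF$-torsor.

Up to isomorphism, the $P_\sigma$ are exactly the $\cF$-torsors $P$ with $g^{-1}P\cong Q$. Indeed, an isomorphism $g^{-1}P\to Q$ is the same as an equivariant map $P\to g_*Q$. Such a map induces a section $\sigma:P/\cF\to\cE_Q$ and an isomorphism $P\cong P_\sigma$. The same holds over every object of $X_{et}$.

If $\cF$ is constructible, so are $Q$, $g_*Q$ and $\cE_Q$, by \ref{const} (3) and \ref{Azfin}.
\end{para}

\begin{para}\label{pffin}
We prove Theorem \ref{fin}.

(1) The sheaf $\cF$ is killed by an integer $n$ invertible on $Y$. For the generators in \ref{gen}, the complex $Rf_*Rj_{i*}\cG=R(fj_i)_*\cG$ belongs to $D^b_c(Y,\Z/n)$ by \ref{Azfin}. Hence so does $Rf_*\cF$.

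(2) The sheaf $f_*\cF$ is a subsheaf of $(fg)_*g^{-1}\cF$, which is constructible by \ref{Azfin}.

(3) We apply \ref{const} (4) to the pullback map
$$\phi:R^1f_*\cF\to R^1(fg)_*g^{-1}\cF.$$
The target is constructible by \ref{Azfin}. It is generated by classes of torsors $Q$ on $X'\times_YU$, where $U$ lies over a chart of $Y$ and is open in some $\Spec(A\otimes_RC)$ as in \ref{etale}. By \ref{ft}, the base changes of $X$ and $X'$ to $U$ are quasi-compact and satisfy ({\bf F}). So to study the fiber $\phi^{-1}([Q])$, we may assume $U=Y$. By \ref{tors}, this fiber is a quotient of $f_*\cE_Q$, which is constructible by (2). \qed
\end{para}

\begin{rem}
The map in \ref{key} need not be injective, even if $A$ is prime and $h$ is a dense open immersion. Let $A$ be the ring of all $a\in M_2(\C[z])$ such that $a(0)$ and $a(1)$ are upper triangular and $a_{11}(0)=a_{11}(1)$. Then $S$ is a curve with a node $s$. Let $V\subset Y$ be the inverse image of $S\smallsetminus\{s\}$, let $\cG=\Z/2$, and let $y$ be the kernel of $a\mapsto a_{22}(0)$. Only one of the two branches at $s$ passes through $y$, and the map of stalks at $y$ is a projection $(\Z/2)^2\to\Z/2$. No neighborhood of $y$ has a regular center. So the regularity assumed in \cite{K} 5.22 cannot be obtained here by shrinking $Y$ around $y$.
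\end{rem}

\section{Betti cohomology}\label{s4}

In this section, non-commutative schemes are over $\C$ and satisfy ({\bf F}$_\C$).

\begin{para}\label{cl}
Let $X_{cl}$ be the set of closed points of $X$. In a chart in $\Spec(A)$, with $R=Z(A)$ and $S=\Spec(R)$, these are the points over $S(\C)$. The classical topology (\cite{K} 6.4 (1)) is generated by the sets
$$D(a)=\{x\mid a\neq0\text{ in }\kappa(x)\},\qquad a\in A\otimes_RC^0(S(\C)),$$
where $C^0$ denotes continuous complex functions. By \ref{ft}, l.f.p.\ morphisms induce continuous maps. If $V$ is of Azumaya type with center $T$, then $D(a)$ is the non-vanishing locus of a continuous section of a vector bundle, and so $V_{cl}=T(\C)$ as spaces.

Using cut-off functions, we may allow $a$ to be defined only over an open subset of $S(\C)$. Hence $(X\times_SS')_{cl}=X_{cl}\times_{S(\C)}S'(\C)$ for a chart $X$ and for $S'$ \'etale over $S$. By \ref{etale}, \'etale morphisms therefore induce local homeomorphisms, compatibly with base change. This gives the exact pullback functor $\cF\mapsto\cF_{cl}$.
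\end{para}

\begin{thm}\label{comp}
Let $f:X\to Y$ be an l.f.p.\ morphism over $\C$ between quasi-compact non-commutative schemes satisfying ({\bf F}$_\C$). For a constructible sheaf $\cF$ of abelian groups (resp.\ sets, resp.\ groups) on $X_{et}$, the map
$$(R^mf_*\cF)_{cl}\to R^mf_{cl*}\cF_{cl}$$
is bijective for all $m$ (resp.\ $m=0$, resp.\ $m=1$).
\end{thm}

The proof is given in \ref{pfcomp}. The assertion is \'etale local on $Y$.

\begin{lem}\label{Azcomp}
Theorem \ref{comp} is true if the source is of Azumaya type.
\end{lem}

\begin{proof}
We may assume that we are in the situation \ref{sit}, with a constructible sheaf $\cG$ on $V$. Let $y\in Y_{cl}$ and $s=\pi(y)$. Apply \ref{idem} to the complement of the finite closed set $\pi^{-1}(s)\smallsetminus\{y\}$. After an \'etale base change of $S$, we obtain an idempotent $e\in A$ with $D(e)\cap\pi^{-1}(s)=\{y\}$.

\medskip
{\bf Claim.} Let $(O,\fm)$ be a commutative local $R$-algebra such that $R\to O/\fm=\C$ is the evaluation at $s$. If an ideal $I$ of $A\otimes_RO$ has non-zero image in $\kappa(y)$, then $e\in I$.
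\medskip

Put $B=(A\otimes_RO)/I$. The simple quotients of the finite-dimensional algebra $B/\fm B$ are among the $\kappa(y')$ with $y'\in\pi^{-1}(s)\smallsetminus\{y\}$, and $e$ vanishes in all of them. So the idempotent $e$ is nilpotent, and hence zero, in $B/\fm B$. Thus $Be=\fm Be$, and Nakayama's lemma gives the Claim.

First take for $O$ the local rings of the \'etale neighborhoods $S'$ of $s$. By \ref{etale} and the Claim, every \'etale neighborhood of $y$ contains one of the form $D(e)\times_SS'$ as an open subspace. Two pointed maps between \'etale neighborhoods agree near the base point, because diagonals are open. So the $D(e)\times_SS'$ form a cofinal system. Next take for $O$ the ring of germs of continuous functions at $s$. The Claim shows that the sets $D(e)_{cl}\cap\pi^{-1}(W)$, for the open neighborhoods $W$ of $s$ in $S(\C)$, form a base of neighborhoods of $y$.

Let $q_e$ be the restriction of $q$ to the open subscheme $h^{-1}(D(e))$ of $T$. We have shown that, in both topologies, the stalk of $R^mh_*\cG$ at $y$ is the stalk of $R^mq_{e*}\cG$ at $s$. Now apply (A) to $q_e$.
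\end{proof}

\begin{para}\label{pfcomp}
We prove Theorem \ref{comp}, with the notation of \ref{g}.

{\it Sheaves of abelian groups.} By \ref{Azcomp} for $j_i$ and for $fj_i$, the map $(Rf_*K)_{cl}\to Rf_{cl*}K_{cl}$ is an isomorphism for the generators $K=Rj_{i*}\cG$ of \ref{gen}. Hence it is an isomorphism for $K=\cF$.

{\it Sheaves of sets.} By \ref{Azcomp} for $g$ and for $fg$, the theorem holds for $g_*\cG$ with $\cG$ constructible. Put $\cF^0=g_*g^{-1}\cF$ and $\cF^1=g_*g^{-1}(\cF^0\amalg_{\cF}\cF^0)$. Both are of this form, by \ref{Azfin} and \ref{const} (3). By \ref{const} (1), $\cF$ is the equalizer of the two maps $\cF^0\rightrightarrows\cF^1$. Both sides of the comparison map commute with equalizers.

{\it Sheaves of groups.} We consider the stalks at $y\in Y_{cl}$. We may replace $Y$ by an \'etale neighborhood of $y$ at any time. Below, $W$ denotes a sufficiently small neighborhood of $y$ in $Y_{cl}$.

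Suppose that two $\cF$-torsors $P_1,P_2$ become isomorphic on $f_{cl}^{-1}(W)$. The case of sets, applied to the constructible sheaf $\mathrm{Isom}(P_1,P_2)$, shows that they are isomorphic over an \'etale neighborhood of $y$. This proves the injectivity.

Let $P$ be an $\cF_{cl}$-torsor on $f_{cl}^{-1}(W)$. By \ref{Azcomp} for $fg$, we may assume that $g_{cl}^{-1}P\cong Q_{cl}$ over $W$ for a $g^{-1}\cF$-torsor $Q$. By adjunction and by \ref{Azcomp} for $g$, we obtain an equivariant map $P\to g_{cl*}Q_{cl}=(g_*Q)_{cl}$ over $W$. As in \ref{tors}, $P$ is then the inverse image of a section of $(\cE_Q)_{cl}$ on $f_{cl}^{-1}(W)$. By the case of sets, we may assume that this section comes from a section $\sigma$ of $\cE_Q$. Then $P\cong(P_\sigma)_{cl}$ over $W$. This proves the surjectivity. \qed
\end{para}

\end{document}
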